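\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bX}{\bar X}
\begin{document}

\begin{center}
{\Large\bf BPS Black Holes With A Single Killing Vector\\[4pt] In Five Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
Asymptotically flat black holes preserving half of the supersymmetry are constructed in $N=2$, $d=5$ supergravity with any cubic prepotential and at least two vector multiplets. They are real analytic on and outside a connected horizon, their exterior is globally hyperbolic, and time translation is their only continuous isometry. Families with arbitrarily many parameters exist at fixed mass, charges, angular momenta and entropy.
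\end{abstract}

\section{Introduction}

The microscopic counting of black hole entropy \cite{SV,BMPV} has drawn much attention to the question of which BPS black holes exist in five dimensions, and of how far their charges determine them. For $N=2$ supergravity with vector multiplets, Chamseddine and Sabra \cite{CS} obtained rotating solutions from harmonic functions on flat four-dimensional space. Their smooth single-centred black holes have rotation group $U(2)$ or larger. The local form of all timelike supersymmetric solutions was later determined \cite{GGHPR,GR,GG,BW}, with a hyper-K\"ahler base in place of flat space. There followed black rings \cite{ring,GG,BW}, black holes with exterior two-cycles \cite{KL1} and black lenses \cite{KL2}. The last two evade the uniqueness theorem of \cite{Reall} because their base is ambipolar, that is, its metric changes sign across a hypersurface \cite{bubble,NR}.

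In the minimal theory, the smooth asymptotically flat solutions with two axial symmetries were classified in \cite{BL}. Katona and Lucietti \cite{KatL} extended this to one axial symmetry preserving the Killing spinor, and gave the first smooth examples with symmetry $\mathbb R\times U(1)$. In both classifications a solution is fixed by finitely many parameters at each centre. The rigidity theorems \cite{HIW} do not require any axial symmetry here, since the stationary Killing vector of a BPS black hole is null on the horizon. However, the known ways of removing it, by adding centres or by distorting a ring, spoil the smoothness of the horizon \cite{CR,Cand,HR}. To our knowledge, every asymptotically flat BPS black hole of these theories with a smooth horizon found so far is axisymmetric.

Horizonless solutions are known to be more flexible. An ambipolar base can carry infinitely many closed self-dual two-forms. These were found in \cite{BMTW} on the base of $AdS_3\times S^2$, studied in \cite{TWW,Walker}, and used there to build superstrata with anti-de Sitter asymptotics.

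In this paper we use such forms as hair on a black lens, and prove the following. Take any model with $n_v\geq2$ vector multiplets, any asymptotic value of the scalars at which the gauge couplings are positive definite, and any integer $N\geq3$. Then there is a family of solutions such that:
\begin{itemize}
\item[(i)] They preserve half of the supersymmetry and are asymptotic to $\mathbb R^{1,4}$. The metric, field strengths and scalars are real analytic on and outside a connected event horizon with sections $\mathbb{RP}^3$. The exterior is globally hyperbolic.
\item[(ii)] Every Killing vector of the metric is a constant multiple of $\partial_t$.
\item[(iii)] The family contains non-isometric metrics, depending on at least $2N-5$ continuous parameters, with the same mass, electric charges, angular momenta and horizon area.
\end{itemize}
The solutions are exact, and are determined by one polynomial which follows from a finite recursion. The amplitude of the hair is finite but must be sufficiently small.

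Two further ideas are borrowed. Our two-forms are holomorphic and source the other fields only through their modulus, in analogy with the supercharged and holomorphic modes of superstrata \cite{CRS,HMWW}. Also, a static throat is analytic when its surroundings are reflection symmetric \cite{CR}, and for an $\mathbb{RP}^3$ horizon this holds automatically.

Section two recalls the BPS equations and reduces them to a form independent of the prepotential. Section three solves them. Section four establishes (i)--(iii) and ends with an example.

\section{$d=5$ $N=2$ Supergravity and the BPS Equations}

The theory \cite{GST} is specified by a cubic polynomial $\cV=\frac16C_{IJK}X^IX^JX^K$ in $n_v+1$ variables. The scalars lie on $\cV=1$, and one defines
\begin{equation}
X_I=\tfrac16C_{IJK}X^JX^K,\qquad G_{IJ}=\tfrac92X_IX_J-\tfrac12C_{IJK}X^K .\label{G}
\end{equation}
We use the following result, given in section II.B of \cite{GG} for arbitrary $C_{IJK}$ (we reverse the sign of $\Theta^I$). Let $h$ be a hyper-K\"ahler metric with anti-self-dual K\"ahler forms and Laplacian $\Delta$. Set
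\begin{equation}
ds^2=-Z^{-2}(dt+\omega)^2+Zh,\qquad F^I=d\big[Z^{-1}X^I(dt+\omega)\big]-\Theta^I,\label{fields}
\end{equation}
and $H_I=3ZX_I$. If the $\Theta^I$ are closed self-dual two-forms on the base and
\begin{equation}
\Delta H_I=\tfrac12C_{IJK}*(\Theta^J\wedge\Theta^K),\qquad d\omega+*d\omega=H_I\Theta^I,\label{bps}
\end{equation}
then all field equations hold and four of the eight supersymmetries are preserved. The solutions of \cite{CS} are those with $h$ flat and $\Theta^I=0$.

Let $\bX^I$ be the asymptotic scalars, with $G_{IJ}(\bX)$ positive definite. The vectors $e^I$ satisfying $\bX_Ie^I=0$ and $G_{IJ}(\bX)e^Ie^J=3$ form a sphere $S^{n_v-1}$, which is connected for $n_v\geq2$. The function $\cV(e)$ is odd, so it vanishes somewhere on this sphere. Fix such an $e^I$ and put $n_I=\frac12C_{IJK}e^Je^K$. Using (\ref{G}),
\begin{equation}
\bX_Ie^I=0,\qquad n_Ie^I=0,\qquad n_I\bX^I=-3 .
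\end{equation}
Our Ansatz is
\begin{equation}
\Theta^I=p\,\bX^I\Theta+e^I\Phi,\qquad H_I=3\bX_IZ_0+n_IZ_1,\label{ansatz}
\end{equation}
where $p>0$ is constant and $\Theta,\Phi$ are closed self-dual forms with $\Theta\wedge\Phi=0$. Then $\Phi$ drops out of $H_I\Theta^I$, and (\ref{bps}) becomes
\begin{equation}
\Delta Z_0=p^2*(\Theta\wedge\Theta),\qquad \Delta Z_1=*(\Phi\wedge\Phi),\qquad
d\omega+*d\omega=3p(Z_0-Z_1)\Theta .\label{red}
\end{equation}

It remains to recover $Z$ and $X^I$ from $H_I$. By (\ref{G}), the matrix $C_{IJK}\bX^K$ is negative definite on the hyperplane $\bX_Ie^I=0$ and positive on the orthogonal direction $\bX^I$, so it is invertible. The equation $\frac12C_{IJK}Y^JY^K=3\bX_I+\epsilon n_I$ therefore has an analytic solution $Y^I(\epsilon)$ for small $\epsilon$, with $Y^I(0)=\bX^I$. We set
\begin{equation}
\epsilon=\frac{Z_1}{Z_0},\qquad Z=Z_0\,\cV(Y)^{2/3},\qquad X^I=\cV(Y)^{-1/3}\,Y^I .\label{ZX}
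\end{equation}
Since $d\cV(Y)/d\epsilon=\frac12n_IY^I$, there is an analytic function $\psi$ such that
\begin{equation}
Z^3=Z_0^3-3Z_0^2Z_1+Z_0Z_1^2\,\psi(\epsilon).\label{Z3}
\end{equation}

\section{BPS Solutions with Holomorphic Hair}

We take for the base
\begin{equation}
h=\sigma\Big(\frac{dx^2}{P}+\frac{dy^2}{Q}\Big)+\frac{P\eta_y^2+Q\eta_x^2}{\sigma},\label{base}
\end{equation}
where $x\geq1$, $|y|\leq3$ and
\begin{equation}
\sigma=x-y,\quad P=x^2-1,\quad Q=9-y^2,\quad \eta_x=d\tau+x\,d\phi,\quad\eta_y=d\tau+y\,d\phi .
\end{equation}
This is the Gibbons--Hawking space with charges $(2,-1)$ used in \cite{KL2}, written in the orthotoric coordinates of \cite{ACG}. It changes sign at $\sigma=0$. We derive the properties that we need.

Define $\vartheta_1=dx/P+i\eta_y/\sigma$ and $\vartheta_2=dy/Q-i\eta_x/\sigma$. For $\sigma>0$ an oriented orthonormal frame is given by $E^1+iE^2=\sqrt{\sigma P}\,\vartheta_1$ and $E^3+iE^4=\sqrt{\sigma Q}\,\vartheta_2$, with volume form $\sigma\,dx\wedge dy\wedge d\tau\wedge d\phi$. For any linear function $\ell(z)=\alpha z+\beta$,
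\begin{align}
\ell(x)\vartheta_1+\ell(y)\vartheta_2&=\ell(x)\,dx/P+\ell(y)\,dy/Q+i(\alpha\,d\tau-\beta\,d\phi),\label{cl1}\\
\ell(x)\vartheta_1-\ell(y)\bar\vartheta_2&=\ell(x)\,dx/P-\ell(y)\,dy/Q+i(\alpha\,d\tau-\beta\,d\phi),\label{cl2}
\end{align}
and both forms are closed. Using (\ref{cl2}) with $\ell=1$ and $\ell=z$ shows that $e^{i\tau}\sqrt{PQ}\,\sigma\,\vartheta_1\wedge\bar\vartheta_2$ is closed. Its real and imaginary parts, together with the closed form $dx\wedge\eta_y+dy\wedge\eta_x=E^{12}-E^{34}$, are an orthonormal anti-self-dual triple. Thus $h$ is hyper-K\"ahler.

By (\ref{cl1}) there is another complex structure $\cI$, of the opposite orientation, whose $(1,0)$-forms are $\vartheta_1$ and $\vartheta_2$. The metric $\hat h=\sigma^{-2}h$ is K\"ahler for $\cI$, because its fundamental form
\begin{equation}
\Theta=\frac{E^{12}+E^{34}}{\sigma^2}=-d\Big(\frac{\eta_x+\eta_y}{2\sigma}\Big)\label{Theta}
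\end{equation}
is closed. This is the form $\Theta$ that we use in (\ref{ansatz}).

To describe the base globally, let $B$ be the quotient of the unit sphere $S^5\subset\mathbb C^3$ by the circle action with weights $(1,2,-1)$ on $(z_1,z_2,z_3)$. Quotients of this kind are familiar from Bochner--K\"ahler geometry \cite{Bryant}. The functions $s_i=|z_i|^2$, $w_1=z_1z_3$ and $w_2=z_2z_3^2$ are invariant, and we identify
\begin{gather}
s_1=\frac{x-1}{x+1},\qquad s_2=\frac{3-y}{3(x+1)},\qquad s_3=\frac{3+y}{3(x+1)},\nonumber\\
\arg w_1=-\tfrac12(\tau+3\phi),\qquad \arg w_2=-\tfrac32(\tau+\phi).
\end{gather}
This fixes the periods of the angles. We also need
\begin{equation}
\kappa=s_2+s_3=\frac2{x+1},\quad \nu=s_1+2s_2-s_3=\frac{\kappa\sigma}2,\quad r=3x+y=\frac{6(1-s_2)}\kappa .
\end{equation}
The only singularity of $B$ is a $\mathbb Z_2$ orbifold point $o_H$ at $s_2=1$, which will be the horizon. The point $o_\infty$ at $s_1=1$ will be spatial infinity. The exterior of the black hole is $\mathbb R\times\Sigma$, with $\Sigma=B\setminus\{o_H,o_\infty\}$.

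The forms $d\log w_1$ and $d\log w_2$ are given by (\ref{cl1}) with $\ell=\frac12(3-z)$ and $\ell=\frac32(1-z)$. Hence $w_1,w_2$ are holomorphic for $\cI$, and
\begin{equation}
dw_1\wedge dw_2=\tfrac32\,w_1w_2\,\sigma\,\vartheta_1\wedge\vartheta_2 .\label{dww}
\end{equation}
The complex tangent planes of $S^5$ are transverse to the orbits exactly where $\nu\neq0$. There they induce a Hermitian metric $\gamma$ on $B$. Its complex structure makes $w_1,w_2$ holomorphic and so equals $\cI$. On the directions in which only the $|z_i|$ vary, $\gamma$ equals $\sum ds_i^2/4s_i=\frac\kappa4(dx^2/P+dy^2/Q)$. For both $\gamma$ and $h$, these directions are mapped by $\cI$ to their orthogonal complement. Therefore
\begin{equation}
h=\frac{8\nu}{\kappa^2}\,\gamma,\qquad \hat h=\frac2\nu\,\gamma,\qquad
\langle\ ,\ \rangle\equiv\sigma h^{-1}=\frac\kappa4\,\gamma^{-1}.\label{gamma}
\end{equation}
This has three consequences.

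(a) The tensor $\gamma^{-1}$ and its composition with $\cI$ are computed by restricting one-forms to the complex tangent planes, so they are analytic even at $\nu=0$. The form $dx\wedge dy\wedge d\tau\wedge d\phi$ is a constant multiple of $\kappa^{-3}$ times the volume form of $S^5$ contracted with the generator of the action. It is thus analytic and nowhere zero on $\Sigma$. In particular, $h$, $\cI$ and $\Theta$ are analytic on $\Sigma$ apart from poles at $\sigma=0$.

(b) Near $o_\infty$ we use the coordinates $(z_2,z_3)$ on the slice $z_1>0$, in which $\gamma$ is analytic and Euclidean up to $O(\kappa)$. After an inversion, $h$ is the metric of $\mathbb R^4$ up to $O(\rho^{-2})$, with radius $\rho^2=8/\kappa$.

(c) Near $o_H$ the coordinates $(z_1,z_3)$ on the slice $z_2>0$ give a double cover. On it $h$ is analytic and even, and equals $16(|dz_1|^2+|dz_3|^2)$ at the origin.

We now introduce the hair. Let
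\begin{equation}
\Phi=f\,dw_1\wedge dw_2+{\rm c.c.},\qquad f=\sum_{l=1}^Nc_l\,w_1^{a_l}w_2^{b_l},\label{hair}
\end{equation}
with complex $c_l$ and non-negative integer exponents satisfying
\begin{equation}
a_{l+1}<a_l,\qquad b_{l+1}\geq b_l+3 .\label{order}
\end{equation}
The form $\Phi$ is exact and analytic on $B$. Being of type $(2,0)+(0,2)$, it is self-dual and obeys $\Theta\wedge\Phi=0$. From (\ref{dww}) and $PQ=144s_1s_2s_3/\kappa^4$ we find
\begin{equation}
*(\Phi\wedge\Phi)=\tfrac18\kappa^4s_3^2|f|^2,\qquad *(\Theta\wedge\Theta)=2\sigma^{-4}.
\end{equation}

Write $\cD=\sigma\Delta=\cD_x+\cD_y$, where
\begin{equation}
\cD_x=\partial_xP\partial_x+\frac{(x\partial_\tau-\partial_\phi)^2}P,\qquad
\cD_y=\partial_yQ\partial_y+\frac{(y\partial_\tau-\partial_\phi)^2}Q .
\end{equation}
Using $P+Q=8+\sigma(x+y)$ one finds $\cD(1/\sigma)=16/\sigma^3$, and similarly $\cD(1/r)=0$. The first equation of (\ref{red}) is therefore solved by
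\begin{equation}
Z_0=1+\frac\mu\sigma+\frac qr,\qquad \mu=\frac{p^2}8,\qquad q>0 .\label{Z0}
\end{equation}

For the third equation we take $\omega=\frac p8d^cu$, where $d^c=i(\bar\partial-\partial)$ refers to $\cI$. Then $d\omega$ has type $(1,1)$, so its self-dual part is proportional to $\Theta$. The identity $\Theta\wedge d^cu=\sigma^{-2}*du$ fixes the factor, and the equation becomes
\begin{equation}
Tu=24(Z_0-Z_1),\qquad T=\sigma\cD-2W,\qquad W=P\partial_x-Q\partial_y=\langle d\sigma,\cdot\,\rangle .\label{Tu}
\end{equation}
Here $T$ is the Laplacian of $\hat h$. By (a)--(c) its coefficients are analytic on all of $B$. Direct differentiation gives
\begin{equation}
T\log(x+1)=2-x-y,\quad T\log|\sigma|=-x-y-\frac{24}\sigma,\quad T\log r=-x-y+\frac{24}r .\label{logs}
\end{equation}
Consequently (\ref{Tu}) holds, for any analytic function $v$ on $B$, if
\begin{equation}
u=-\mu\log|\nu|+q\log(1-s_2)+v,\qquad Z_1=\tfrac1{24}\big[(Tv)(o_\infty)-Tv\big],\label{u}
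\end{equation}
and
\begin{equation}
\mu=q+12-\tfrac12(Tv)(o_\infty).\label{bubble}
\end{equation}
The last relation determines $p$.

Only the equation for $Z_1$ is left. We have
\begin{equation}
[\cD,\sigma]=2W+2(x+y),\qquad [\cD,W]=2x\cD_x+2y\cD_y-2\sigma\partial_\tau^2 ,
\end{equation}
and hence $\cD T=\sigma(\cD^2-2\cD_x+2\cD_y+4\partial_\tau^2)$. In terms of the commuting operators $\cJ_x=\cD_x-\partial_\tau^2$ and $\cJ_y=-\cD_y-\partial_\tau^2$, the remaining equation is
\begin{equation}
\cM v=-3\kappa^4s_3^2|f|^2,\qquad \cM=\Delta T=(\cJ_x-\cJ_y)^2-2(\cJ_x+\cJ_y).\label{M}
\end{equation}
We now show that it has a solution which is an invariant polynomial in $z_i,\bar z_i$.

Say that a function has weight $(a,b)$ if its angular dependence is $\exp(ia\arg w_1+ib\arg w_2)$. By (\ref{order}), each term of the source either has weight $(0,0)$, or has $ab<0$ and $|b|\geq3$. Eliminating $s_1=1-\kappa$, any invariant polynomial of weight $(a,b)$ is a finite sum of functions
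\begin{equation}
g_k=z_1^{a}\,\kappa^{k-j}\,{\cal Y}(z_2,z_3,\bar z_2,\bar z_3),\qquad k=j,\,j+1,\dots,
\end{equation}
where $z_1^a$ means $\bar z_1^{|a|}$ for $a<0$. Here ${\cal Y}$ is a harmonic homogeneous polynomial on $\mathbb C^2$ of degree $2j$. It has charges $b$ and $a+2b$ under the phases of $z_2$ and $z_3$, so
\begin{equation}
2j\geq|b|+|a+2b| .\label{jmin}
\end{equation}
The operator $-4\cJ_y$ is the Laplacian of the unit three-sphere in this $\mathbb C^2$. Thus $\cJ_y=j(j+1)$ on $g_k$, and $\cM$ factorises:
\begin{equation}
\cM=\big[\cJ_x-(j+1)(j+2)\big]\big[\cJ_x-j(j-1)\big].\label{factor}
\end{equation}
On functions of weight $(a,b)$,
\begin{equation}
\cJ_x=\partial_xP\partial_x-\frac{a^2}{2(x-1)}+\frac{(2a+3b)^2}{2(x+1)} .
\end{equation}
The $x$-dependence of $g_k$ is $(x-1)^{|a|/2}(x+1)^{-k-|a|/2}$, which gives
\begin{equation}
\cJ_xg_k=k(k-1)g_k-d_kg_{k+1},\qquad 4d_k=(2k+|a|)^2-(2a+3b)^2 .\label{rec}
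\end{equation}
By (\ref{jmin}), $2j+|a|\geq|a|+|b|+|a+2b|\geq|2a+3b|$, and the last inequality is strict when $ab<0$. So for the weights that occur, $d_k>0$ for all $k\geq j$, with the single exception $a=b=j=k=0$.

Fix ${\cal Y}$. The corresponding part of the source lies in the span of the $g_k$ with $k\geq j+4$. The first factor in (\ref{factor}) maps the span of $g_{j+2},\dots,g_K$ into that of $g_{j+3},\dots,g_{K+1}$, because its diagonal term vanishes at $k=j+2$. This map is triangular with entries $-d_k\neq0$, so it is invertible. In the same way the second factor maps the span of $g_j,\dots,g_K$ bijectively onto that of $g_{j+1},\dots,g_{K+1}$. In the exceptional case $j=0$ its diagonal term also vanishes at $k=1$, and it maps the span of $g_1,\dots,g_K$ bijectively onto that of $g_2,\dots,g_{K+1}$, which suffices. Inverting the two factors in turn, summing over ${\cal Y}$ and taking the real part gives a real polynomial solution $v$ of (\ref{M}).

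The coefficients of $v$ are Hermitian forms in the $c_l$. Terms of non-zero weight have $j\geq\frac32$, so near $o_\infty$
\begin{equation}
v=v_2s_2+v_3s_3+O(\kappa^{3/2}),\qquad \mu=q+12-v_2-v_3,\label{v23}
\end{equation}
where $v_2$ and $v_3$ are linear in the $|c_l|^2$. The second relation is (\ref{bubble}), since at $o_\infty$ the operator $T$ is half the flat Laplacian. This completes the solution of the BPS equations. For $f=0$ it is the black lens of \cite{KL2} with $k_0=0$, whose near-horizon geometry is static.

\section{Regularity, Charges and Isometries}

From now on $q$ and the exponents are fixed and the $c_l$ are small, so that $\mu$ is close to $q+12$. Since $\sigma\geq-2$ and $\sigma/r\geq-\frac13$,
\begin{equation}
\sigma Z_0\geq\mu-2-\tfrac13q>0 .
\end{equation}
Thus $1/Z_0$ is analytic and bounded on $\Sigma$. As $Z_1$ is analytic on the compact space $B$ and quadratic in the $c_l$, the ratio $\epsilon$ is uniformly small. So (\ref{ZX}) defines analytic scalars on $\Sigma$, and $\sigma Z$ is analytic and positive.

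We first consider the hypersurface $\sigma=0$, on which $d\sigma\neq0$ because $\langle d\sigma,d\sigma\rangle=8$ there. The inverse metric has components
\begin{equation}
g^{mn}=\frac{\langle dx^m,dx^n\rangle}{\sigma Z},\qquad g^{tm}=-\frac{\langle\omega,dx^m\rangle}{\sigma Z},\qquad g^{tt}=-\frac{\cN}{\sigma Z},
\end{equation}
where $\cN=\sigma Z^3-\frac\mu8\langle du,du\rangle$. The spacetime volume form is $\sigma Z\,dt\wedge dx\wedge dy\wedge d\tau\wedge d\phi$, which is analytic and nowhere zero by (a). It is therefore enough to show that $g^{tm}$ and $\cN$ are analytic. Near $\sigma=0$ write
\begin{equation}
u=-\mu\log|\sigma|+\hat u,\qquad Z_0-Z_1=\frac\mu\sigma+\Lambda,
\end{equation}
with $\hat u$ and $\Lambda$ analytic. The vector $\langle d^c\hat u,\cdot\,\rangle$ is analytic by (a). From
\begin{equation}
d^cx=P\eta_y/\sigma,\qquad d^cy=-Q\eta_x/\sigma\label{dc}
\end{equation}
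we get $\langle d^c\log|\sigma|,\cdot\,\rangle=\partial_\tau$. So $g^{tm}$ is analytic. Next, (\ref{Tu}) and (\ref{logs}) give $24\Lambda=\mu(x+y)-2W\hat u+\sigma\cD\hat u$. Using this and (\ref{Z3}), we have up to analytic terms
\begin{equation}
\langle du,du\rangle\simeq\frac{8\mu^2}{\sigma^2}+\frac{24\mu\Lambda}\sigma,\qquad
\sigma Z^3\simeq\frac{\mu^3}{\sigma^2}+\frac{3\mu^2\Lambda}\sigma .
\end{equation}
The poles cancel in $\cN$, so the metric is analytic and Lorentzian on $\mathbb R\times\Sigma$.

For the gauge fields, away from the axes $PQ=0$ we have $\omega=-p\mu\,\eta_x/\sigma^2+O(1/\sigma)$ and $Z^{-1}X^I=\sigma\bX^I/\mu+O(\sigma^2)$. The resulting pole $-p\bX^I\eta_x/\sigma$ in the potential for $F^I$ cancels against the one from (\ref{Theta}). By (a), $F^I$ is an analytic form on $\mathbb R\times\Sigma$ divided by a power of $\sigma$. Its poles vanish on a dense subset of $\sigma=0$, hence on the axes as well.

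We turn to the horizon. Let $\lambda$ be the squared $h$-distance from $o_H$, and let $\theta^i$ be angles on $\mathbb{RP}^3$ in geodesic polar coordinates. An even analytic function on the double cover is an analytic function of $(\lambda,\theta^i)$ near $\lambda=0$. By (c),
\begin{equation}
h=\frac{d\lambda^2}{4\lambda}+\lambda\,h_{ij}(\lambda,\theta)\,d\theta^id\theta^j ,
\end{equation}
with $h_{ij}$ analytic and equal to the unit round metric at $\lambda=0$. Similarly, $\cI$ has an analytic matrix in the coframe $(d\lambda/\lambda,d\theta^i)$. Now $u-q\log\lambda$ is analytic in $(\lambda,\theta^i)$ and constant at $\lambda=0$, while $d^c\lambda$ is orthogonal to $d\lambda$. It follows that $\omega$ has analytic components in $(d\lambda,d\theta^i)$.

We also have $1/r=8/(3\lambda)+r_0(\theta)+O(\lambda)$. As $h$ is Ricci flat, $\Delta(1/\lambda)$ is bounded. The term of order $1/\lambda$ in $\Delta(1/r)=0$ then says that $r_0$ is harmonic on the sphere, so it is constant. Since $Z=Z_0-Z_1+O(\lambda)$, the function $L=\lambda Z$ is analytic and satisfies
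\begin{equation}
L^{3/2}=S+O(\lambda^2),\qquad S=S_0+S_1\lambda,\qquad S_0=(8q/3)^{3/2},
\end{equation}
with $S_1$ independent of the angles. Setting $dt=dt_+-S\,d\lambda/2\lambda^2$ gives
\begin{equation}
ds^2=-\frac{\lambda^2}{L^2}(dt_++\omega)^2+\frac S{L^2}\,d\lambda\,(dt_++\omega)+\frac{L^3-S^2}{4\lambda^2L^2}\,d\lambda^2+L\,h_{ij}\,d\theta^id\theta^j .\label{EF}
\end{equation}
This is analytic and non-degenerate at $\lambda=0$, and extends to $\lambda<0$. The scalars are analytic there because $\epsilon$ is. The $\Theta^I$ are analytic and even on the cover, so they extend too. The only singular term in the gauge potential is $-X^IS\,d\lambda/(2L\lambda)$, whose residue is constant, so $F^I$ extends analytically. The surface $\lambda=0$ is a degenerate Killing horizon of $\partial_t$, and its sections are round copies of $\mathbb{RP}^3$.

All fields are analytic on a connected manifold, so the field equations, established for $\sigma>0$, hold everywhere. The manifold $\Sigma$ is simply connected, being the quotient of $S^5$ minus two circles by a free circle action. It is spin, because its tangent bundle is stably a sum of powers $1,2,-1$ of one line bundle and the sum of these powers is even. Killing spinors are parallel for an analytic connection and obey an analytic algebraic constraint. They therefore extend from the region $\sigma>0$ to the whole spacetime, by the continuation argument of \cite{Nomizu}.

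Next we examine infinity. The function $Z_1$ is analytic in $(z_2,z_3)$, vanishes at $o_\infty$, and obeys $\Delta Z_1=O(\rho^{-8})$. A non-zero term linear in $z_2,z_3$ and their conjugates is not harmonic after the inversion, and the only harmonic quadratic term is a multiple of $\rho^{-2}$. The coefficient of this term is proportional to
\begin{equation}
\int_\Sigma(\cD Z_1)\,dx\wedge dy\wedge d\tau\wedge d\phi=\int_B\Phi\wedge\Phi=0,
\end{equation}
where we used that $\Phi$ is exact. Thus $Z_1=O(\rho^{-3})$. With $s_2=\kappa\sin^2\theta$, $s_3=\kappa\cos^2\theta$ and $\varphi_i=\arg z_i$, equations (\ref{Z0}), (\ref{u}) and (\ref{v23}) give
\begin{align}
H_I&=\Big(3+\frac{12\mu+4q}{\rho^2}\Big)\bX_I+O(\rho^{-3}),\\
\omega&=\frac{2p}{\rho^2}\Big[(v_2-\mu-q)\sin^2\theta\,d\varphi_2+(v_3+2\mu)\cos^2\theta\,d\varphi_3\Big]+O(\rho^{-4}),
\end{align}
with errors measured in Cartesian components. The solution is asymptotically flat. In the conventions of \cite{CS}, its charges, mass, angular momenta and entropy are
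\begin{gather}
q_I=4(3\mu+q)\bX_I,\qquad M=\frac\pi{G_N}(3\mu+q),\qquad {\bf S}_{BH}=\frac{\pi^2}{4G_N}\Big(\frac{8q}3\Big)^{3/2},\nonumber\\
J_2=\frac{\pi p}{2G_N}(\mu+q-v_2),\qquad J_3=-\frac{\pi p}{2G_N}(2\mu+v_3).\label{charges}
\end{gather}
In particular $M=\pi q_I\bX^I/4G_N$, so the BPS bound is saturated.

We now establish causality. For $f=0$ we have $\mu=q+12$, and a direct calculation gives
\begin{equation}
\langle du,du\rangle=\frac{8\mu^2}{\sigma^2}+\frac{24\mu}\sigma\Big(1+\frac qr\Big)-\frac{72q}r-144\kappa ,
\end{equation}
so that
\begin{equation}
\cN=\Big(1+\frac qr\Big)^2(\sigma Z_0+2\mu)+\frac{9\mu q}r+18\mu\kappa>0 .
\end{equation}
On compact subsets of $\Sigma$, $\cN$ depends continuously on the $c_l$. Near the two ends $|\omega|_h^2/Z^3$ tends to zero, uniformly for small $c_l$. Hence $\cN>0$ everywhere for sufficiently small $c_l$, and $t$ is a time function.

Near either end, a causal curve parametrised by $t$ obeys $|\dot x|_h(Z^{3/2}-|\omega|_h)\leq1$. This bounds $\dot\rho$ at infinity and gives $\dot\lambda=O(\lambda^2)$ near the horizon. Neither end is reached at finite $t$, so the slices of constant $t$ are Cauchy surfaces of the exterior. Finally, $\partial_t$ is timelike for $\sigma\neq0$, and $\sigma=0$ is a timelike hypersurface. Every exterior point can therefore exchange signals with infinity. By (\ref{EF}), future-directed causal curves cross $\lambda=0$ only inwards, so this surface is the event horizon. This proves (i).

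To prove (ii), suppose that all $c_l\neq0$ and that the points $(a_l,b_l)$ are not collinear, which is possible for every $N\geq3$. We begin with the isometries of $h$ near infinity. The K\"ahler metric $\hat h$ has scalar curvature $\hat s=-6\sigma^3\Delta(1/\sigma)=-96/\sigma$. The self-dual Weyl tensor of a K\"ahler surface has eigenvalues $(\hat s/6,-\hat s/12,-\hat s/12)$, the simple one belonging to the K\"ahler form \cite{Der}. The Weyl tensor of $h$ is thus self-dual, with simple eigenvalue $-16/\sigma^3$ along $\Theta$. An isometry of $h$ must preserve $\sigma$, and $\cI$ up to sign. It also preserves $|d\sigma|_h^2=x+y+8/\sigma$, and hence $x$ and $y$. By (\ref{dc}) it has the form
\begin{equation}
(\tau,\phi)\to\pm(\tau,\phi)+{\rm const}.\label{iso}
\end{equation}

Let $K$ be a Killing vector of the spacetime. We claim that $K'=[\partial_t,K]$ vanishes, by the standard asymptotic analysis of Killing vectors \cite{BC}. The curvature is $O(\rho^{-4})$ and the connection is $O(\rho^{-3})$. Integrating $\nabla\nabla K={\rm Riem}\cdot K$ along the slice $t=0$ shows that $K=O(\rho)$ and that $\nabla K$ tends to a constant antisymmetric matrix. So $K'=\nabla_{\partial_t}K-\nabla_K\partial_t$ tends to a constant vector with no time component.

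The curvature of $h$ is $O(\rho^{-6})$, so the leading spacetime curvature is that of the Tangherlini metric of mass $M>0$. The Kretschmann scalar is therefore independent of $t$ and asymptotic to a positive multiple of $\rho^{-8}$. Since $K'$ annihilates it, the limit of $K'$ is zero, and then so is the limit of $\nabla K'$. Integrating the same equation twice from infinity gives $\sup_{\rho>R}|K'|\leq{\rm const}\cdot R^{-2}\sup_{\rho>R}|K'|$. Thus $K'$ and $\nabla K'$ vanish far out on the slice, and $K'=0$.

It follows that $K$ preserves $g_{tt}=-Z^{-2}$ and the metric $Zh$ on the orbits of $\partial_t$. Near infinity it projects to a Killing vector of $h$, which by (\ref{iso}) is a constant combination of $\partial_\tau$ and $\partial_\phi$. This vector preserves $Z_0$ and $Z$. By (\ref{Z3}) it preserves $Z_1$, hence $\Delta Z_1$, hence $|f|$. Two holomorphic functions of equal modulus differ by a constant phase, so all the monomials of $f$ have the same charge under this vector. Their exponents are not collinear, so the vector is zero. Then $K$ is a function times $\partial_t$, and Killing's equation makes the function constant. This proves (ii).

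For (iii), note that (\ref{charges}) depends only on $q$, $v_2$ and $v_3$. Fixing these imposes at most two linear conditions on the $|c_l|^2$, which leaves at least $2N-2$ real parameters. Suppose that two of these exteriors are isometric. The isometry preserves $\partial_t$ up to a factor. The two ends of $\Sigma$ have different topology, so infinity is mapped to infinity and the factor is $\pm1$. As above, the induced map on the base is of the form (\ref{iso}) and relates the two functions $|f|$. The two sets of coefficients then agree up to two rotations, an overall phase and complex conjugation. At least $2N-5$ parameters remain, which proves (iii).

As an example, take the $STU$ model, $\cV=X^1X^2X^3$, with $\bX=(1,1,1)$ and $e=\sqrt3\,(1,-1,0)$. Then
\begin{equation}
H_1=H_2=Z_0,\qquad H_3=Z_0-3Z_1,\qquad Z^3=H_1H_2H_3,\qquad X^I=Z/H_I .
\end{equation}
To illustrate the recursion, for constant $f=c$ and with $\chi=y/3$ it gives
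\begin{align}
v=-|c|^2\Big[&\frac\kappa{10}+\frac{\kappa^2}{40}+\frac{\kappa^3}{120}+\frac{\kappa^4}{400}
+\chi\Big(\frac\kappa{20}+\frac{\kappa^2}{40}+\frac{13\kappa^3}{1200}+\frac{3\kappa^4}{800}\Big)\nonumber\\
&+(3\chi^2-1)\Big(\frac{\kappa^2}{800}+\frac{\kappa^3}{800}+\frac{\kappa^4}{1600}\Big)\Big],
\end{align}
so that $\mu=q+12+|c|^2/5$. This metric still has both axial symmetries. For
\begin{equation}
f=c_1w_1^3+c_2w_1w_2^3+c_3w_2^6
\end{equation}
with small non-zero coefficients, $\partial_t$ is the only Killing vector.

To summarise, supersymmetry, asymptotic flatness and an analytic connected horizon do not force a five-dimensional black hole to have any axial symmetry. Nor is there a bound on the number of parameters at fixed charges, entropy and topology. The construction needs the direction $e^I$ of section two, so it does not apply to minimal supergravity, and it relies on the $\mathbb Z_2$ quotient at the horizon. Whether similar black holes exist in the minimal theory, or with an $S^3$ horizon, remains open. It would also be interesting to determine the full range of the amplitudes $c_l$ and to identify the hair microscopically.

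\end{document}
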